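\documentclass{amsart}
\usepackage{amsmath,amssymb,esint,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathbb W}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\embeds}{\hookrightarrow}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}

\title[The optimal range of the Bessel dual scale]{The optimal range of the Bessel dual scale for quasilinear parabolic PDEs with mixed boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

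\begin{document}

\begin{abstract}
We determine the range of maximal regularity for global-in-time solutions of $\partial_tu-\nabla\cdot\xi(u)\mu\nabla u+u=f$ in the scale $[W^{-1,p}_D,L^p]_\theta$, for bounded measurable $\mu$ and mixed boundary conditions. The time derivative of $u$ and the Kirchhoff transform of $u$ have optimal regularity for every $\theta\in[0,1]$, without any elliptic regularity hypothesis. For $u$ itself, in the setting of Hoppe, Meinlschmidt and Neitzel, maximal regularity is equivalent to one elliptic interpolation inequality. From this we obtain the exact range of $\theta$ and of the time integrability that a given degree of elliptic H\"older regularity guarantees. It is larger than the known range, and counterexamples show that no further exponents can be added.
\end{abstract}

\maketitle

\section{Introduction}

We study the regularity of global-in-time solutions to
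\begin{equation}\label{eq:pde}
\left.\begin{aligned}
\partial_tu-\operatorname{div}(\xi(u)\mu\nabla u)+u&=f&&\text{on }(0,T)\times\Omega,\\
\nu_{\partial\Omega}\cdot\xi(u)\mu\nabla u&=0&&\text{on }(0,T)\times\Gamma_N,\\
u&=0&&\text{on }(0,T)\times\Gamma_D,\\
u(0)&=u_0&&\text{on }\Omega.
\end{aligned}\quad\right\}
\end{equation}
Here $\Omega\subset\R^d$ is nonsmooth and the elliptic matrix $\mu$ is only bounded and measurable. Nonlinear sources and Robin terms are added in Section~\ref{sec:general}. Fix $p>d$ and put $I=(0,T)$, $A=-\nabla\cdot\mu\nabla+1$ and
\[
X_\theta=[W^{-1,p}_D,L^p]_\theta,\qquad Y_\theta=A^{-1}X_\theta,\qquad \omega=1-\frac dp .
\]
The question is for which $\theta$ and $s$ the following holds:
\begin{equation}\label{MR}\tag{MR}
f\in L^s(I,X_\theta),\ u_0\in(X_\theta,Y_\theta)_{1/s',s}\ \Longrightarrow\ u\in W^{1,s}(I,X_\theta)\cap L^s(I,Y_\theta).
\end{equation}
Hoppe, Meinlschmidt and Neitzel \cite[Theorems~5.7 and~5.10]{HMN} assume that $Y_0=W^{1,p}_D$ and that $Y_1\embeds C^\kappa(\overline\Omega)$ with $\kappa\in[\omega,1+\omega]$. They prove \eqref{MR} if
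\begin{equation}\label{eq:old}
\frac1s<\frac\omega2\qquad\text{and, for }\theta\ge\omega,\qquad \frac1s<\frac\theta2-\frac{\theta-\omega}{2(\kappa-\omega)} .
\end{equation}
This confines $\theta$ below $\bar\theta=\omega/(1+\omega-\kappa)$. For $\kappa>1$ they need an additional interpolation hypothesis.

We call $(\theta,s)\in[0,1]\times(1,\infty)$ \emph{admissible} if
\begin{equation}\label{eq:adm}
\frac2s+\frac dp<1+\theta .
\end{equation}
Already for the heat equation, this is the condition under which the solution space in \eqref{MR} consists of bounded functions. We answer the question for all admissible pairs, in three steps.
\begin{enumerate}[(1)]
\item Let $\Xi(z)=\int_0^z\xi$ be the Kirchhoff transform. For \emph{every} admissible pair, data $f\in L^s(I,X_\theta)$ and $\Xi(u_0)\in(X_\theta,Y_\theta)_{1/s',s}$ yield a unique global solution, with $u\in W^{1,s}(I,X_\theta)$ and $\Xi(u)\in L^s(I,Y_\theta)$. Neither $Y_0=W^{1,p}_D$ nor $\kappa$ is needed (Theorem~\ref{thm:kirchhoff}).
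\item If $Y_0=W^{1,p}_D$, then \eqref{MR} holds for all $\xi$ \emph{if and only if}
\[
(X_\theta,Y_\theta)_{1-\frac1{2s},1}\embeds H^{\frac{1+\theta}2,2p}(\Omega)
\]
(Theorem~\ref{thm:criterion}).
\item The hypotheses $Y_0=W^{1,p}_D$ and $Y_1\embeds C^\kappa(\overline\Omega)$ imply \eqref{MR} \emph{if and only if}
\begin{equation}\label{eq:new}
\theta\le\omega,\qquad\text{or}\qquad \omega<\theta\le\kappa\ \text{ and }\ \frac1s\le\theta-\frac{\theta-\omega}{2(\kappa-\omega)}
\end{equation}
(Theorem~\ref{thm:range}).
\end{enumerate}
For large $s$, the threshold $\bar\theta$ is thus replaced by $\min(\kappa,1)$ if $\kappa\ge\frac12$, and by $\omega/(1+2\omega-2\kappa)$ if $\kappa\le\frac12$. This is strictly larger than $\bar\theta$ whenever $\omega<\kappa<1$. For fixed $\kappa\in[\frac12,1)$ and $p\downarrow d$, the old threshold tends to $0$ while the new one equals $\kappa$.

\emph{Context.} Global existence for $\theta=0$ is due to Meinlschmidt and Rehberg \cite{MR}, whose H\"older estimates we use. Bonifacius and Neitzel \cite{BN} treated $\theta<\omega$, and Casas and Chrysafinos \cite{CC} treated $\theta=1$ for Dirichlet conditions in a smooth setting. To our knowledge, \cite{HMN} is the strongest earlier result on the scale. The recent theory of Auscher and Bechtel \cite{AB} concerns weak solutions with critical data, in different function spaces. The Kirchhoff transform is classical; in nonsmooth settings it was used for local-in-time $L^p$-solutions in \cite{EMR}.

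Step (2) is a composition problem for the domain of a fractional power of $A$. For smoothness below one such problems are studied in \cite{BCF}, with counterexamples on fractals in \cite{CR}; here the smoothness is $1+\theta$. We use the pointwise identity behind the C\'ordoba--C\'ordoba inequality \cite{Cor,CI}. Our counterexamples combine radial coefficients in the manner of Meyers \cite{Mey} with neutral inclusions in the manner of Hashin and Shtrikman \cite{HS}.

\emph{Motivation.} In optimal control one wants to choose the space of the data freely, for instance $L^s(I,L^p)$. The approach of \cite{HMN} freezes $\xi(u)$ and applies linear nonautonomous theory. That theory has intrinsic limits: maximal regularity in $L^2$ can fail for scalar coefficients that are $\frac12$-H\"older continuous in time \cite{Nie}. We use the nonlinear structure instead. It separates the parabolic question, which has no threshold, from an elliptic one, which has.

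\emph{Outline and organization.} Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:global} proves (1) by taking fractional time derivatives of the time-integrated equation. Section~\ref{sec:chain} establishes a two-sided chain rule in $Y_\theta$. Section~\ref{sec:scale} contains (2), (3) and the extension to the full problem of \cite{HMN}. The counterexamples are constructed in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
Function spaces are real and are taken over $\Omega$ unless indicated otherwise. We write $Q=I\times\Omega$, $\|\cdot\|_q=\|\cdot\|_{L^q}$, and $\fint$ for averages. The symbol $C^\gamma$ stands for $C$ if $\gamma=0$, for $C^{0,\gamma}$ if $0<\gamma\le1$, and for $C^{1,\gamma-1}$ if $1<\gamma<2$. Throughout, $p\in(d,\infty)$ is fixed and
\[
\sigma=\frac{1+\theta}2,\qquad \W_{\theta,s}=W^{1,s}(I,X_\theta)\cap L^s(I,Y_\theta),\qquad \Tr_{\theta,s}=(X_\theta,Y_\theta)_{1/s',s}.
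\]
Admissibility means $\sigma-\frac1s>\frac d{2p}$. We use standard interpolation theory \cite{Tri} freely. Numbering in \cite{HMN} refers to the arXiv version.

\subsection{Domain and function spaces}
The geometry is that of \cite[Assumption~2.1]{HMN}.

\begin{assumption}\label{ass:geo}
$\Omega\subset\R^d$, $d\in\{2,3\}$, is a bounded domain, $\Gamma_N\subset\partial\Omega$ is relatively open, and $\Gamma_D=\partial\Omega\setminus\Gamma_N$. The set $\Omega\cup\Gamma_N$ is regular in the sense of Gr\"oger \cite{Gro}, with volume-preserving charts.
\end{assumption}

Then $\Omega$ is a uniform domain. Reflection in the charts gives one extension operator for $L^q$, $W^{1,q}$ and $C^\gamma$, $\gamma\le1$. As usual, $W^{1,q}_D$ is the closure in $W^{1,q}$ of the smooth functions vanishing near $\Gamma_D$, and $W^{-1,q}_D=(W^{1,q'}_D)^*$. The Bessel potential space $H^{\sigma,q}$ is defined by restriction from $\R^d$, and $H^{\sigma,q}_D$ is its subspace with zero trace on $\Gamma_D$.

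\begin{lemma}\label{lem:spaces}
Let $2\le q<\infty$ and $0<\sigma<1$.
\begin{enumerate}[(1)]
\item $[W^{-1,q}_D,W^{1,q}_D]_{1/2}=L^q$, and $[L^q,W^{1,q}_D]_\sigma=H^{\sigma,q}_D$ if $\sigma>1/q$.
\item Both for $U_x=\Omega$ and for $U_x=B(x,\frac14\dist(x,\partial\Omega))$,
\[
\|v\|_{H^{\sigma,q}}\approx\|v\|_q+\Bigl\|\Bigl(\int_{U_x}\frac{|v(x)-v(y)|^2}{|x-y|^{d+2\sigma}}\dd y\Bigr)^{1/2}\Bigr\|_q .
\]
In particular, one side is finite if and only if the other is.
\item If $\sigma>d/q$ and $v\in H^{\sigma,q}$ vanishes on $\Gamma_D\neq\emptyset$, then $\|\dist(\cdot,\Gamma_D)^{-\sigma}v\|_q\lesssim\|v\|_{H^{\sigma,q}}$.
\end{enumerate}
\end{lemma}

Part (1) is from \cite{BE}, see \cite[Lemma~2.3]{HMN}. Part (2) is \cite[Theorems~1.3 and~1.6]{PS} and goes back to Strichartz and Seeger. Part (3) follows from (1) by interpolating Hardy's inequality on $W^{1,q}_D$ \cite[Theorem~6.1]{ABHR}.

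\subsection{The differential operator}
Let $\mu\colon\Omega\to\R^{d\times d}$ be measurable, bounded and uniformly elliptic, not necessarily symmetric. The operator $A\colon W^{1,2}_D\to W^{-1,2}_D$ is defined by its form. We use the same letter for its parts in smaller spaces. Domains of fractional powers refer to $L^p$.

\begin{proposition}\label{prop:A}
\begin{enumerate}[(1)]
\item The semigroup $e^{-tA}$ has a kernel with $\int_\Omega K_t(x,y)\dd y\le1$ and $0\le K_t(x,y)\lesssim t^{-d/2}e^{-c|x-y|^2/t}$. Moreover, $K_t(x,y)\gtrsim t^{-d/2}$ if $|x-y|^2\le t\le\frac14\dist(x,\partial\Omega)^2$.
\item $A$ has a bounded $H^\infty$-calculus of angle less than $\pi/2$ on $L^p$, and $A^{1/2}\colon L^p\to W^{-1,p}_D$ is an isomorphism.
\item If $a>\frac d{2p}$, then $\Dom(A^a)\embeds C^\gamma(\overline\Omega)$ for some $\gamma>0$, and its elements vanish on $\Gamma_D$.
\end{enumerate}
\end{proposition}

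For the upper bounds and (2), see \cite[Section~4 and Theorem~5.1]{ABHR} together with \cite{BEH}. The lower bound is Aronson's bound \cite{Aro} for the Dirichlet kernel of a ball, which $K_t$ dominates \cite{Ouh}. For (3), see \cite{ER} and \cite[Theorem~3.1 and Remark~3.2]{HMR}.

By (2), we may and do use the norms
\begin{equation}\label{eq:scale}
\|x\|_{X_\theta}=\|A^{\sigma-1}x\|_p,\qquad\|x\|_{Y_\theta}=\|A^\sigma x\|_p .
\end{equation}
Thus $Y_\theta=\Dom(A^\sigma)$. For admissible pairs, reiteration gives
\begin{equation}\label{eq:trace}
\Tr_{\theta,s}=(L^p,Y_1)_{\sigma-\frac1s,s}=(L^p,Y_\theta)_{1-\frac1{s\sigma},s}.
\end{equation}
By (3), this space consists of H\"older continuous functions vanishing on $\Gamma_D$.

\subsection{Maximal parabolic regularity}
We first recall a description of fractional powers \cite{BBW}. Let $B$ be invertible, and let $-B$ generate a bounded $C_0$-semigroup $S$ on a reflexive space. For $0<\sigma<1$ put
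\[
B^\sigma_\eps=\frac{\sigma}{\Gamma(1-\sigma)}\int_\eps^\infty(1-S_h)\frac{\dd h}{h^{1+\sigma}} .
\]
Then $w\in\Dom(B^\sigma)$ if and only if $\sup_{\eps>0}\|B_\eps^\sigma w\|<\infty$, and in that case
\begin{equation}\label{eq:marchaud}
\sup_{\eps>0}\|B^\sigma_\eps w\|\approx\|B^\sigma w\|,\qquad\|w-S_hw\|\lesssim h^\sigma\|B^\sigma w\| .
\end{equation}
We apply this to $A$ on $L^p$, and to the time derivative $\partial$ on $L^s(I,L^p)$ with zero initial condition. In the second case $S_h$ is the right translation and $\partial^{-a}$ is convolution with $t^{a-1}/\Gamma(a)$. Hence
\begin{equation}\label{eq:timeholder}
\Dom(\partial^\sigma)\embeds C^{\sigma-1/s}(\overline I,L^p)\qquad(\tfrac1s<\sigma\le1).
\end{equation}
By the mixed derivative theorem \cite[Section~4.5]{PSi},
\begin{equation}\label{eq:mixed}
A^a\partial^{1-a}(\partial+A)^{-1}\ \text{ is bounded on }L^s(I,L^p)\text{ for }0\le a\le1 .
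\end{equation}

\begin{lemma}\label{lem:linear}
Let $(\theta,s)$ be admissible, $g\in L^s(I,X_\theta)$ and $v_0\in\Tr_{\theta,s}$. The solution of $\partial_tz+Az=g$, $z(0)=v_0$, satisfies $z\in\W_{\theta,s}$ and $z-v_0\in\Dom(\partial^\sigma)$, with corresponding estimates.
\end{lemma}

\begin{proof}
The first assertion is maximal regularity, transferred to $X_\theta$ by \eqref{eq:scale}. It contains the second if $\sigma=1$, so let $\sigma<1$. The contribution of $g$ is covered by \eqref{eq:mixed} with $a=1-\sigma$. For the initial value we have $e^{-tA}v_0-v_0=-\partial^{-\sigma}\partial^{\sigma-1}(Ae^{-tA}v_0)$. By \eqref{eq:trace}, $\psi(t)=t^{1-\sigma}\|Ae^{-tA}v_0\|_p$ belongs to $L^s(I)$, and
\[
\|\partial^{\sigma-1}(Ae^{-\cdot A}v_0)(t)\|_p\lesssim\int_0^1(1-a)^{-\sigma}a^{\sigma-1}\psi(at)\dd a .
\]
By Minkowski's inequality the right side is in $L^s(I)$, because $\sigma>1/s$.
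\end{proof}

\begin{lemma}\label{lem:c}
Let $\mathcal K\subset C(\overline Q)$ be a compact set of strictly positive functions and $1<s<\infty$. Uniformly in $c\in\mathcal K$ and in $J=(0,t_0)\subset I$,
\[
\|\partial_ty\|_{L^s(J,L^p)}+\|Ay\|_{L^s(J,L^p)}\lesssim\|c\,\partial_ty+Ay\|_{L^s(J,L^p)}
\]
for all $y\in W^{1,s}(J,L^p)\cap L^s(J,Y_1)$ with $y(0)=0$.
\end{lemma}

\begin{proof}
For fixed $t$, the operator $c(t)^{-1}A$ is associated with the form of $A$ in $L^2(\Omega,c(t)\dd x)$. Its semigroup is bounded analytic there and contractive on all the corresponding $L^q$-spaces \cite[Chapter~4]{Ouh}. By Lamberton's theorem \cite{Lam} it has maximal regularity on $L^p$, and its domain is $Y_1$. The map $t\mapsto c(t)^{-1}A\in\mathcal L(Y_1,L^p)$ is continuous, so nonautonomous maximal regularity holds by \cite{PSch,Ama}. Uniformity in $c$ follows from continuity of operator inversion. For uniformity in $J$, extend the right-hand side by zero.
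\end{proof}

\begin{proposition}[{\cite[Theorem~2.13]{MR}}]\label{prop:MR}
Let $\frac2r<\omega$ and $0<\xi_\bullet\le\xi^\bullet$. There are $\gamma,C>0$ such that for all measurable $\eta\colon Q\to[\xi_\bullet,\xi^\bullet]$, the variational solution of $\partial_ty-\nabla\cdot\eta\mu\nabla y+y=g$, $y(0)=0$, satisfies $\|y\|_{C^\gamma(\overline Q)}\le C\|g\|_{L^r(I,W^{-1,p}_D)}$.
\end{proposition}

\subsection{Problem statement and assumptions}
We always assume that $\xi\colon\R\to[\xi_\bullet,\xi^\bullet]\subset(0,\infty)$ is locally Lipschitz. Put $\beta=\Xi^{-1}$. Then $\beta(0)=0$, and $\beta'$ is positive and locally Lipschitz. A \emph{solution} of \eqref{eq:pde} is a function
\[
u\in C(\overline Q)\cap L^1(I,W^{1,2}_D)\cap W^{1,1}(I,W^{-1,2}_D)
\]
with $u(0)=u_0$ that satisfies the equation in $W^{-1,2}_D$ for almost every $t$. This class contains $\W_{\theta,s}$ for admissible pairs. With $v=\Xi(u)$ the equation reads
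\begin{equation}\label{eq:kirch}
\partial_tu+Av=f+v-u,\qquad u=\beta(v).
\end{equation}
The following two hypotheses are used only from Section~\ref{sec:scale} on.
\begin{description}
\item[(Iso)] $A\colon W^{1,p}_D\to W^{-1,p}_D$ is an isomorphism. Equivalently, $\Dom(A^{1/2})=W^{1,p}_D$.
\item[(H$_\kappa$)] $Y_1\embeds C^\kappa(\overline\Omega)$, where $\kappa\in[\omega,1+\omega]$.
\end{description}

\section{Global-in-time solutions on the whole scale}\label{sec:global}

\begin{theorem}\label{thm:kirchhoff}
Let $(\theta,s)$ be admissible, $f\in L^s(I,X_\theta)$ and $\Xi(u_0)\in\Tr_{\theta,s}$. Then \eqref{eq:pde} has a unique solution $u$. It is H\"older continuous on $\overline Q$, and
\[
u\in W^{1,s}(I,X_\theta),\qquad \Xi(u)\in\E:=L^s(I,Y_\theta)\cap C^{\sigma-1/s}(\overline I,L^p).
\]
Bounded sets of data $(f,\Xi(u_0))$ are mapped to bounded sets in these spaces.
\end{theorem}

\subsection{Existence of solutions}
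We first extend Proposition~\ref{prop:MR} to admissible data.

\begin{lemma}\label{lem:holder}
Let $(\theta,s)$ be admissible and $f\in L^s(I,X_\theta)$. Let $u_0\in C^{\gamma_0}(\overline\Omega)$, $0<\gamma_0<1$, vanish on $\Gamma_D$. For measurable $\eta\colon Q\to[\xi_\bullet,\xi^\bullet]$, the problem
\[
\partial_tu-\nabla\cdot\eta\mu\nabla u+u=f,\qquad u(0)=u_0,
\]
has a solution $u_\eta$ with $\|u_\eta\|_{C^\gamma(\overline Q)}\lesssim\|f\|_{L^s(I,X_\theta)}+\|u_0\|_{C^{\gamma_0}}$. The constant and $\gamma>0$ do not depend on $\eta$. The map $\eta\mapsto u_\eta$ is continuous for the uniform norms.
\end{lemma}

\begin{proof}
We may assume that both data have norm at most one. We claim that for some $r$ with $\frac2r<\omega$ and some $\gamma>0$,
\begin{equation}\label{eq:split}
f=\partial_tz+g,\quad z\in C^\gamma(\overline Q)\cap L^r(I,W^{1,p}_D),\quad z(0)=0,\quad g\in L^r(I,W^{-1,p}_D),
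\end{equation}
with bounded norms. If $\theta=0$, take $z=0$. Otherwise choose $r\in[s,\infty)$ with $\frac2s-\theta<\frac2r<\omega$. By Lemma~\ref{lem:spaces}(1), $f$ lies in $(L^s(I,W^{-1,p}_D),L^s(I,W^{1,p}_D))_{\theta/2,\infty}$. So $f=\sum_{j\ge0}f_j$ with
\[
\|f_j\|_{L^s(I,W^{-1,p}_D)}+4^{-j}\|f_j\|_{L^s(I,W^{1,p}_D)}\lesssim2^{-j\theta}.
\]
Let $z_j$ solve $\partial_tz_j+4^jz_j=f_j$, $z_j(0)=0$. For $\varrho\in[s,\infty]$, Young's inequality gives
\[
4^j\|z_j\|_{L^\varrho(I,W^{-1,p}_D)}+\|z_j\|_{L^\varrho(I,W^{1,p}_D)}\lesssim2^{j(\frac2s-\frac2\varrho-\theta)} .
\]
Taking $\varrho=r$, we see that $z=\sum z_j$ and $g=\sum4^jz_j$ converge in the $L^r$-spaces of \eqref{eq:split}. Taking $\varrho=\infty$ and using
\[
\|w\|_p^2\lesssim\|w\|_{W^{-1,p}_D}\|w\|_{W^{1,p}},\qquad\|w\|_\infty\lesssim\|w\|_p^{\omega}\|w\|_{W^{1,p}}^{1-\omega},
\]
we get $\|z_j\|_{C(\overline Q)}\lesssim2^{-j(\theta+\omega-2/s)}$. Also, $z_j$ has norm $O(4^j)$ in $W^{1,s}(I,W^{1,p})$, which embeds into a H\"older space on $\overline Q$. By interpolation, $\sum z_j$ converges in $C^\gamma(\overline Q)$ for small $\gamma$. This proves \eqref{eq:split}.

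Put $u_\eta=z+y+w$. Here $y$ is the variational solution with initial value $0$ and right-hand side $g+\nabla\cdot\eta\mu\nabla z-z$, and $w$ is the one with initial value $u_0$ and right-hand side $0$. Proposition~\ref{prop:MR} bounds $y$. To bound $w$, let $0<\eps<1$. Inf-convolution of the positive and negative parts of $u_0$ gives a function $\varphi_\eps$ that vanishes on $\Gamma_D$ and satisfies $\|\varphi_\eps\|_{C^{0,1}}\lesssim1/\eps$ and $\|u_0-\varphi_\eps\|_\infty\lesssim\eps^{\gamma_0}$. Let $w_\eps$ be the solution with initial value $\varphi_\eps$ and right-hand side $0$. Proposition~\ref{prop:MR}, applied to $w_\eps-\varphi_\eps$, gives $\|w_\eps\|_{C^\gamma(\overline Q)}\lesssim1/\eps$. The maximum principle gives $|w-w_\eps|\lesssim\eps^{\gamma_0}$. Optimizing in $\eps$ yields a uniform H\"older bound for $w$.

By the energy estimate, $\eta\mapsto u_\eta$ is continuous into $L^2(Q)$. The H\"older bound upgrades this to continuity into $C(\overline Q)$.
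\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kirchhoff}, existence and uniqueness]
The function $u_0=\beta(\Xi(u_0))$ is H\"older continuous and vanishes on $\Gamma_D$. By Lemma~\ref{lem:holder}, the map $w\mapsto u_{\xi(w)}$ is continuous on $C(\overline Q)$ and has relatively compact range. Schauder's theorem gives a solution $u\in C^\gamma(\overline Q)$, bounded in terms of the data.

Let $u_1,u_2$ be solutions and $W=\Xi(u_1)-\Xi(u_2)$. Then $u_1-u_2=cW$ with a strictly positive $c\in C(\overline Q)$. Integrating \eqref{eq:kirch}, we find for $y=\int_0^tW$ that
\[
c\,\partial_ty+Ay=\int_0^t(1-c)W .
\]
In particular $y\in C(\overline I,Y_1)$. By Lemma~\ref{lem:c}, $m(t)=\|W\|^s_{L^s(0,t;L^p)}$ satisfies $m(t)\lesssim\int_0^tm$. Hence $W=0$.
\end{proof}

\subsection{Regularity}

\begin{proof}[Proof of Theorem~\ref{thm:kirchhoff}, regularity]
Write $\|\cdot\|$ for the norm of $L^s(I,L^p)$. All constants below depend only on a bound for the data. Let $v=\Xi(u)$, $v_0=\Xi(u_0)$ and $g=f+v-u\in L^s(I,X_\theta)$. Let $z$ be as in Lemma~\ref{lem:linear}, and put
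\[
U=u-u_0,\qquad V=v-v_0,\qquad Z=z-v_0,\qquad y=\int_0^t(v-z).
\]
Integrating $\partial_t(u-z)+A(v-z)=0$ gives
\begin{equation}\label{eq:integrated}
U-Z+Ay=0,\qquad V=Z+\partial y .
\end{equation}
In particular $y\in C^1(\overline I,L^p)\cap C(\overline I,Y_1)$. Extend $u,v,z,y$ to $t<0$ by their initial values, and write $\delta_hw=w-w(\cdot-h)$ for $h>0$.

\emph{Step 1: differences in time.} We have $\delta_hu=c_h\delta_hv$ with $c_h=\int_0^1\beta'(v-a\,\delta_hv)\dd a$. The functions $c_h$ are bounded in $C^\gamma(\overline Q)$ and bounded below by $1/\xi^\bullet$. So they lie in a set $\mathcal K$ as in Lemma~\ref{lem:c}. From \eqref{eq:integrated},
\[
c_h\,\partial\delta_hy+A\delta_hy=(1-c_h)\delta_hZ .
\]
Lemmas~\ref{lem:c} and~\ref{lem:linear} and \eqref{eq:marchaud} give
\begin{equation}\label{eq:nik}
\|\delta_hv\|\lesssim\|\delta_hZ\|\lesssim\min(h^\sigma,1).
\end{equation}
If $\theta=1$, reflexivity yields $v\in W^{1,s}(I,L^p)$. Then $u\in W^{1,s}(I,L^p)$ and $Av=g-\partial_tu\in L^s(I,L^p)$, and we are done.

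\emph{Step 2: a fractional derivative.} Let $\theta<1$. Since $|c_h-\beta'(v)|\lesssim|\delta_hv|\lesssim\min(h^\gamma,1)$, estimate \eqref{eq:nik} shows that
\[
\partial^\sigma_\eps U=\beta'(v)\,\partial^\sigma_\eps V+R_\eps,\qquad
\|R_\eps\|\lesssim\int_0^\infty\min(h^{\gamma+\sigma},1)\frac{\dd h}{h^{1+\sigma}}\lesssim1 .
\]
Apply $\partial_\eps^\sigma$ to \eqref{eq:integrated}. For $y_\eps=\partial^\sigma_\eps y$ we obtain
\[
\beta'(v)\,\partial y_\eps+Ay_\eps=(1-\beta'(v))\,\partial^\sigma_\eps Z-R_\eps .
\]
The right side is bounded uniformly in $\eps$. By Lemma~\ref{lem:c}, so are $\partial^\sigma_\eps\partial y$ and $\partial_\eps^\sigma Ay$. Therefore $\partial y$ and $Ay$ belong to $\Dom(\partial^\sigma)$.

\emph{Step 3: conclusion.} We now have $V\in\Dom(\partial^\sigma)$, so \eqref{eq:timeholder} applies to $v$. Moreover $(\partial+A)y=\partial^{-\sigma}G$ with $\|G\|\lesssim1$, and thus
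\[
v-z=\partial y=\partial^{1-\sigma}(\partial+A)^{-1}G .
\]
By \eqref{eq:mixed}, $v-z\in L^s(I,Y_\theta)$. Hence $v\in L^s(I,Y_\theta)$ and $\partial_tu=g-Av\in L^s(I,X_\theta)$.
\end{proof}

\section{Composition on the scale}\label{sec:chain}

To pass from $\Xi(u)$ to $u$ we need a chain rule in $Y_\theta$. For $\theta\in[0,1)$ let $k_t(x)=1-\int_\Omega K_t(x,y)\dd y\in[0,1]$ and
\[
G(v)(x)=\int_0^\infty\Bigl(\int_\Omega K_t(x,y)|v(x)-v(y)|^2\dd y+k_t(x)v(x)^2\Bigr)\frac{\dd t}{t^{1+\sigma}} .
\]

\begin{lemma}\label{lem:G}
If $v\in C(\overline\Omega)$ vanishes on $\Gamma_D$, then $\|G(v)\|_p+\|v\|_{2p}^2\approx\|v\|_{H^{\sigma,2p}}^2$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:A}(1), $\int_0^\infty K_t(x,y)t^{-1-\sigma}\dd t\lesssim|x-y|^{-d-2\sigma}$. The reverse inequality holds for $|x-y|<\frac14\dist(x,\partial\Omega)$. In view of Lemma~\ref{lem:spaces}(2) and~(3), it remains to show that
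\begin{equation}\label{eq:kill}
\int_0^\infty k_t(x)\frac{\dd t}{t^{1+\sigma}}\lesssim1+\dist(x,\Gamma_D)^{-2\sigma}.
\end{equation}
Let $S_t=e^te^{-tA}$, so that $k_t\le t+1-S_t1$. If $\Gamma_D=\emptyset$, then $S_t1=1$ and we are done. Otherwise let $N_t$ be the semigroup of $\nabla\cdot\mu\nabla$ with pure Neumann conditions. It satisfies $N_t1=1$ and Gaussian upper bounds for bounded times.

Fix $0<r\le\operatorname{diam}\Omega$, and let $\varphi$ be the indicator function of $\{\dist(\cdot,\Gamma_D)<r/2\}$. For a small $c_0$ and $t\le c_0r^2$, we have $N_t\varphi=1-N_t(1-\varphi)\ge\frac12$ on $\{\dist(\cdot,\Gamma_D)<r/4\}$. So the positive part of $w=1-S_t1-2N_t\varphi$ vanishes near $\Gamma_D$ and belongs to $W^{1,2}_D$. The function $w$ solves $\partial_tw=\nabla\cdot\mu\nabla w$ in $W^{-1,2}_D$, and $w(0)\le0$. Testing with $w^+$ gives $w\le0$ for $t\le c_0r^2$. Hence
\[
1-S_t1\le2N_t\varphi\lesssim e^{-cr^2/t}\qquad\text{on }\{\dist(\cdot,\Gamma_D)\ge r\}.
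\]
For $t>c_0r^2$ the resulting bound on $1-S_t1$ is trivial. Since $\sigma<1$ and $k_t\le1$, \eqref{eq:kill} follows.
\end{proof}

\begin{proposition}\label{prop:chain}
Let $\theta\in[0,1]$ and $M>0$. Let $\Phi\in C^1(\R)$ have a locally Lipschitz derivative, with $\Phi(0)=0$. Let $v\in Y_\theta$ with $|v|\le M$. The following hold with constants depending on $\Phi$ and $M$.
\begin{enumerate}[(1)]
\item If $v\in H^{\sigma,2p}$, then $\Phi(v)\in Y_\theta$ and $\|\Phi(v)\|_{Y_\theta}\lesssim\|v\|_{Y_\theta}+\|v\|^2_{H^{\sigma,2p}}$.
\item Suppose that $\Phi$ is $C^2$ on $[-M,M]$ and $\Phi''$ has no zero there. If $\Phi(v)\in Y_\theta$, then $v\in H^{\sigma,2p}$ and $\|v\|^2_{H^{\sigma,2p}}\lesssim\|v\|_{Y_\theta}+\|\Phi(v)\|_{Y_\theta}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\theta=1$. Testing $Av$ with $\Phi'(v)\varphi$, for smooth $\varphi$ vanishing near $\Gamma_D$, gives
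\[
A\Phi(v)=\Phi'(v)(Av-v)+\Phi(v)-\mu\nabla v\cdot\nabla\Phi'(v).
\]
The last term is $O(|\nabla v|^2)$, and in case (2) its modulus is comparable to $|\nabla v|^2$. Both claims follow.

Let $\theta<1$ and $P(a,b)=\Phi(b)-\Phi(a)-\Phi'(a)(b-a)$. Expanding $P$ shows that, at $x\in\Omega$,
\begin{multline*}
\Phi'(v)(1-e^{-tA})v-(1-e^{-tA})\Phi(v)\\
=\int_\Omega K_t(x,y)P(v(x),v(y))\dd y+k_t(x)P(v(x),0).
\end{multline*}
We have $|P(a,b)|\lesssim|a-b|^2$ on $[-M,M]^2$. Integration against $t^{-1-\sigma}$ over $(\eps,\infty)$ gives
\[
|\Phi'(v)A^\sigma_\eps v-A^\sigma_\eps\Phi(v)|\lesssim G(v).
\]
Now (1) follows from \eqref{eq:marchaud} and Lemma~\ref{lem:G}. In case (2), $P$ has one sign and $|P(a,b)|\gtrsim|a-b|^2$. So the left side of the last display dominates the part $t>\eps$ of $G(v)$. Let $\eps\to0$, and use Lemma~\ref{lem:G} and $\|v\|_{2p}^2\le M\|v\|_p$.
\end{proof}

\section{The quasilinear equation in the scale}\label{sec:scale}

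From now on we assume (Iso), and $(\theta,s)$ is admissible.

\subsection{An elliptic interpolation inequality}
The decisive condition is
\begin{equation}\label{C}\tag{C}
\|v\|_{H^{\sigma,2p}}\lesssim\|v\|_p^{1-\sigma+\frac1{2s}}\,\|Av\|_p^{\sigma-\frac1{2s}}\qquad\text{for all }v\in Y_1 .
\end{equation}
It is equivalent to the embedding of $(L^p,Y_1)_{\sigma-\frac1{2s},1}$ into $H^{\sigma,2p}$. By reiteration, the former space equals
\begin{equation}\label{eq:reit}
(X_\theta,Y_\theta)_{1-\frac1{2s},1}=(D,Y_\theta)_{\frac12,1},\qquad\text{where } D=(L^p,Y_\theta)_{1-\frac1{s\sigma},\infty}.
\end{equation}

\begin{lemma}\label{lem:C}
Condition \eqref{C} holds in each of the following cases:
\begin{enumerate}[(1)]
\item $\theta\le\omega$;
\item \textup{(H$_\kappa$)} holds, $\omega<\theta\le\kappa$ and $\frac1s\le\theta-\frac{\theta-\omega}{2(\kappa-\omega)}$;
\item \textup{(Iso)} also holds for some $q>p$ in place of $p$, and $\theta\le1+\frac dp-\frac{2d}q$.
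\end{enumerate}
\end{lemma}

\begin{proof}
We use the Gagliardo--Nirenberg inequality (see \cite{BM})
\begin{equation}\label{eq:GN}
\|v\|^2_{H^{\sigma,2p}}\lesssim\|v\|_{W^{1,p}}\|v\|_{C^\theta}.
\end{equation}
For $\theta=1$ this is H\"older's inequality. For $\theta<1$, extend $v$ to $\R^d$ and let $m$ be the maximal function of $|v|+|\nabla v|$. The Littlewood--Paley pieces of $v$ satisfy $|\Delta_jv|\lesssim\min(2^{-j}m,2^{-j\theta}\|v\|_{C^\theta})$. Hence $\sum_j4^{j\sigma}|\Delta_jv|^2\lesssim m\|v\|_{C^\theta}$, which gives \eqref{eq:GN}.

Normalize $v\in Y_1$ by $\|Av\|_p=1$, and put $\rho^2=\|v\|_p\lesssim1$. By (Iso) and the moment inequality, $\|v\|_{C^\omega}\lesssim\|v\|_{W^{1,p}}\lesssim\rho$. Condition \eqref{C} asks for $\|v\|^2_{H^{\sigma,2p}}\lesssim\rho^{2-2\theta+2/s}$. By \eqref{eq:GN}, it suffices to show that
\begin{equation}\label{eq:goal}
\|v\|_{C^\theta}\lesssim\rho^{1-2\theta+2/s}.
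\end{equation}

(1) We have $\|v\|_\infty\lesssim\rho^{1+\omega}$, and therefore $\|v\|_{C^\theta}\lesssim\rho^{1+\omega-\theta}$. Admissibility gives \eqref{eq:goal}.

(2) We claim that $\|v\|_{C^\theta}\lesssim\rho^{(\kappa-\theta)/(\kappa-\omega)}$; the condition on $s$ then gives \eqref{eq:goal}. For $\kappa\le1$, interpolate between $C^\omega$ and $C^\kappa$. Let $\kappa>1$. For $x\in\Omega$ and $r\lesssim1$ we have $|\Omega\cap B(x,r)|\gtrsim r^d$. Comparing $\nabla v(x)$ with its average over this set gives
\[
|\nabla v(x)|\lesssim r^{-d/p}\rho+r^{\kappa-1}.
\]
Choose $r=\rho^{1/(\kappa-\omega)}$. Since $\Omega$ is quasiconvex, we get $\|v\|_{C^{0,1}}\lesssim\rho^{(\kappa-1)/(\kappa-\omega)}$. Now interpolate between $C^\omega$ and $C^{0,1}$.

(3) By (1) we may assume $\theta>\omega$. Define $q_1$ by $\theta=1+\frac dp-\frac{2d}{q_1}$. Then $p<q_1\le\min(q,2p)$, and (Iso) holds for $q_1$ by interpolation. Sobolev embedding and the Gaussian bounds give
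\[
\|v\|_{H^{\sigma,2p}}\lesssim\|v\|_{W^{1,q_1}}\lesssim\|A^{1/2}v\|_{q_1}\lesssim\|A^av\|_p
\]
for every $a>\frac12+\frac d2(\frac1p-\frac1{q_1})=\frac12+\frac{\theta-\omega}4$. By admissibility we may take $a=\sigma-\frac1{2s}$. The moment inequality gives \eqref{C}.
\end{proof}

\subsection{The optimal range}

\begin{theorem}\label{thm:criterion}
Assume \textup{(Iso)} and let $(\theta,s)$ be admissible. The following are equivalent.
\begin{enumerate}[(a)]
\item Condition \eqref{C} holds.
\item For every $\xi$, every $f\in L^s(I,X_\theta)$ and every $u_0\in\Tr_{\theta,s}$, problem \eqref{eq:pde} has a unique solution, and it belongs to $\W_{\theta,s}$.
\item There is $\xi\in C^1(\R)$ with $\xi'(0)\ne0$ such that, for $u_0=0$ and every $f\in L^s(I,X_\theta)$, the solution belongs to $L^s(I,Y_\theta)$.
\end{enumerate}
In this case, bounded sets of data are mapped to bounded sets in $\W_{\theta,s}$.
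\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). Let $w\in\E$, $t\in\overline I$ and $0<h\le T/2$. The average of $w$ over an interval of length $h$ adjacent to $t$ has $Y_\theta$-norm $\lesssim h^{-1/s}\|w\|_\E$. Its $L^p$-distance from $w(t)$ is $\lesssim h^{\sigma-1/s}\|w\|_\E$. This bounds the $K$-functional $K(h^\sigma,w(t);L^p,Y_\theta)$ and shows that $\|w(t)\|_D\lesssim\|w\|_\E$. By \eqref{C} and \eqref{eq:reit},
\[
\|w(t)\|^2_{H^{\sigma,2p}}\lesssim\|w\|_\E\,\|w(t)\|_{Y_\theta}.
\]
So Proposition~\ref{prop:chain}(1) gives, for $\Phi=\Xi$ and for $\Phi=\beta$,
\begin{equation}\label{eq:comp}
w\in\E\cap L^\infty(Q)\ \Longrightarrow\ \Phi(w)\in L^s(I,Y_\theta).
\end{equation}
By Lemma~\ref{lem:linear} and \eqref{eq:timeholder}, this applies to $w=e^{-tA}u_0$. We have
\[
t^{-\sigma}K(t^\sigma,\Xi(u_0);L^p,Y_\theta)\le\xi^\bullet t^{-\sigma}\|u_0-e^{-tA}u_0\|_p+\|\Xi(w(t))\|_{Y_\theta}.
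\]
Both terms on the right are in $L^s(I)$, by \eqref{eq:trace} and \eqref{eq:comp}. Again by \eqref{eq:trace}, this means $\Xi(u_0)\in\Tr_{\theta,s}$. Theorem~\ref{thm:kirchhoff} now gives a unique solution $u\in W^{1,s}(I,X_\theta)$ with $\Xi(u)\in\E$, and \eqref{eq:comp} gives $u\in L^s(I,Y_\theta)$. All bounds are uniform on bounded sets of data.

(b)$\Rightarrow$(c) is clear.

(c)$\Rightarrow$(a). Suppose that \eqref{C} fails. Then $\theta>\omega$ by Lemma~\ref{lem:C}(1). By \eqref{eq:reit} there are $x_k\in Y_\theta$, $k\ge1$, with
\[
\|x_k\|_{H^{\sigma,2p}}\ge16^k\|x_k\|_{X_\theta}^{\frac1{2s}}\|x_k\|_{Y_\theta}^{1-\frac1{2s}},
\]
where the left side may be infinite. Put $\rho_k^2=\|x_k\|_{X_\theta}/\|x_k\|_{Y_\theta}\lesssim1$, and normalize $\|x_k\|_{Y_\theta}=\rho_k^{-2/s}$. Then $\|x_k\|_{H^{\sigma,2p}}\ge16^k\rho_k^{-1/s}$. The moment inequality gives $\|x_k\|_p\lesssim\rho_k^{1+\theta-2/s}$ and $\|x_k\|_{W^{1,p}}\lesssim\rho_k^{\theta-2/s}$. Hence, with $\eps_0=\theta+\omega-\frac2s>0$,
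\begin{equation}\label{eq:xk}
\|x_k\|_q\lesssim\rho_k^{\eps_0+d/q}\qquad(p\le q\le\infty).
\end{equation}

Choose disjoint intervals $I_k\subset I$ of length $c2^{-k}\rho_k^2$. Choose $\zeta_k\in C_c^\infty(I_k)$ with $0\le\zeta_k\le1$, $|\zeta_k'|\lesssim1/|I_k|$, and $\zeta_k=1$ on the middle half of $I_k$. Put
\[
v_k=\delta\,4^{-k}\zeta_kx_k,\qquad v=\sum_kv_k,\qquad u=\beta(v).
\]
Then $\|v_k\|_{\W_{\theta,s}}\lesssim2^{-k}$, so $v\in\W_{\theta,s}$ and $v(0)=0$. By \eqref{eq:xk}, we can fix $\delta>0$ so small that $\beta''$ has no zero on $[-M,M]$, where $M=\|v\|_{C(\overline Q)}$.

We check that $\partial_tu\in L^s(I,X_\theta)$. Let $d/q=1-\theta$, so that $q\in(p,\infty]$, and let $\frac1{p_1}=\frac1p+\frac1q<1$. The dual of the Sobolev embedding gives $L^{p_1}\embeds X_\theta$. We have $\partial_t\beta(v_k)=\beta'(0)\partial_tv_k+O(|v_k||\partial_tv_k|)$. By \eqref{eq:xk},
\[
\|v_k\,\partial_tv_k\|_{L^s(I,L^{p_1})}\lesssim4^{-k}|I_k|^{\frac1s-1}\|x_k\|_p\|x_k\|_q\lesssim2^{-k}\rho_k^{\eps_0},
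\]
which is summable. So $u$ is the solution for $u_0=0$ and $f=\partial_tu+Av+u-v\in L^s(I,X_\theta)$.

By (c), $u\in L^s(I,Y_\theta)$. Proposition~\ref{prop:chain}(2) then gives $v\in L^{2s}(I,H^{\sigma,2p})$. But
\[
\|v\|_{L^{2s}(I_k,H^{\sigma,2p})}\gtrsim4^{-k}|I_k|^{\frac1{2s}}16^k\rho_k^{-1/s}\gtrsim2^k ,
\]
a contradiction.
\end{proof}

\begin{theorem}\label{thm:range}
Let $\kappa\in[\omega,1+\omega]$ and let $(\theta,s)$ be admissible.
\begin{enumerate}[(1)]
\item If \eqref{eq:new} holds, then \eqref{MR} holds for all $\Omega$, $\Gamma_D$, $\mu$ satisfying \textup{(Iso)} and \textup{(H$_\kappa$)}, and for all $\xi$.
\item If \eqref{eq:new} fails, there is a symmetric $\mu$ on a ball $\Omega$, with $\Gamma_D=\partial\Omega$, that satisfies \textup{(Iso)} and \textup{(H$_\kappa$)} and has the following property. For every $\xi\in C^1(\R)$ with $\xi'(0)\ne0$ there is $f\in L^s(I,X_\theta)$ such that the solution with $u_0=0$ is not in $L^s(I,Y_\theta)$.
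\end{enumerate}
\end{theorem}

\begin{proof}
Combine Theorem~\ref{thm:criterion} with Lemma~\ref{lem:C} for (1), and with Propositions~\ref{prop:point} and~\ref{prop:dilute} for (2).
\end{proof}

For a specific operator, Theorem~\ref{thm:criterion} can give more than \eqref{eq:new}. For instance, by Lemma~\ref{lem:C}(3), \eqref{MR} holds for all admissible pairs if (Iso) holds for both $p$ and $2p$.

\begin{example}
Let $\Omega$ be a disc, $\Gamma_D$ a closed arc, $\mu=\id$ and $2<p<4$. It is classical that (Iso) holds for all $q\in[2,4)$. Indeed, near an endpoint of the arc, a conformal map onto a quadrant and two reflections reduce this to the Calder\'on--Zygmund estimate with the $A_q$-weight $|\zeta|^{2-q}$. So Lemma~\ref{lem:C}(3) gives \eqref{C} for $\theta<2/p$.

On the other hand, $Y_1$ contains a function that equals $r^{1/2}\sin(\varphi/2)$ near an endpoint, in conformal polar coordinates. The elements of $H^{\sigma,2p}$ are little H\"older continuous of order $(\theta+\omega)/2$. This order is at least $\frac12$ if $\theta\ge2/p$, so \eqref{C} fails in that case.

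Thus, for admissible pairs, \eqref{MR} holds for all $\xi$ exactly when $\theta<2/p$. Here $\kappa\le\frac12$, so \eqref{eq:old} gives at best $\theta<(2p-4)/(3p-4)$.
\end{example}

\subsection{The general case}\label{sec:general}
The full problem in \cite{HMN} is \eqref{eq:pde} with $f=\mathcal F(u)-\mathcal B_\alpha u$. Here $\mathcal F$ is locally Lipschitz and of at most linear growth, and $\langle\mathcal B_\alpha u,\varphi\rangle=\int_{\Gamma_N}\alpha u\varphi$ with bounded $\alpha$. Under \cite[Assumption~2.13]{HMN}, which includes (Iso) and $\frac2s<\omega$, it has a unique solution $u\in\W_{0,s}$ \cite[Theorem~3.1]{HMN}. We keep the hypotheses on $\mathcal F$ and $\alpha$ from \cite[Theorem~5.10]{HMN}.

\begin{corollary}\label{cor:general}
In this setting let $\theta\in[0,1]$ and $u_0\in\Tr_{\theta,s}$, and let $\alpha=0$ if $\theta\ge1/p$. Suppose there is $\eps>0$ such that $\mathcal F$ maps $\W_{\vartheta,s}$ into $L^s(I,X_{\min(\theta,\vartheta+\eps)})$ for all $\vartheta\in[0,\theta]$. If \eqref{C} holds, in particular if \textup{(H$_\kappa$)} and \eqref{eq:new} hold, then $u\in\W_{\theta,s}$.
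\end{corollary}

\begin{proof}
Condition \eqref{C} holds for $(\theta,s)$ and, by Lemma~\ref{lem:C}(1), for $(0,s)$. Its exponents are affine in $\sigma$. So the interpolation inequality between the spaces $H^{\sigma,2p}$ gives \eqref{C} for $(\vartheta,s)$ whenever $0\le\vartheta\le\theta$. Since $u$ is continuous, $\mathcal B_\alpha u\in L^s(I,X_\theta)$ by \cite[Lemma~2.5]{HMN}. If $u\in\W_{\vartheta,s}$, then Theorem~\ref{thm:criterion} with $f=\mathcal F(u)-\mathcal B_\alpha u$ gives $u\in\W_{\min(\theta,\vartheta+\eps),s}$. Finitely many such steps lead from $0$ to $\theta$.
\end{proof}

\begin{remark}
Corollary~\ref{cor:general} contains \cite[Theorem~5.10]{HMN} and does not need \cite[Assumption~5.5]{HMN}. We have not removed the restriction $\theta<1/p$ for Robin terms. For nonconstant $\mathcal F$ we have kept the condition $\frac2s<\omega$.
\end{remark}

\appendix
\section{Counterexamples}\label{app}

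Here $\Omega$ is a ball, $\Gamma_D=\partial\Omega$ and $B_r=B(0,r)$. If $Au=g\in W^{-1,p}_D$, then $\|u\|_\infty\lesssim\|g\|_{W^{-1,p}_D}$ by Proposition~\ref{prop:A}(3). It therefore suffices to verify (Iso) and (H$_\kappa$) for $-\nabla\cdot\mu\nabla$ in place of $A$.

\subsection{Radial coefficients}
Fix $\lambda\in(\omega,1)$. A \emph{profile} is a function $\ell\in C^2((0,\infty))$ with
\[
\lambda\le\ell\le2,\qquad|r\ell'|\le\lambda^2/2,\qquad|r^2\ell''|\le1 .
\]
There is $L_0=L_0(\lambda)$ such that a profile can pass between any two constant values in $[\lambda,2]$ on any interval $[r,L_0r]$. Put $P=x\otimes x/|x|^2$ and
\[
\phi(r)=\exp\int_1^r\ell(t)\frac{\dd t}t,\qquad a=\frac{r\ell'+\ell^2+(d-2)\ell}{d-1},\qquad\mu_\ell=P+a(|x|)(\id-P).
\]
The matrices $\mu_\ell$ are bounded and elliptic, with $|\nabla\mu_\ell|\lesssim1/|x|$, uniformly in $\ell$. Also $\mu_\ell=\id$ where $\ell\equiv1$. In polar coordinates,
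\[
\nabla\cdot\mu_\ell\nabla=\partial_r^2+\frac{d-1}r\partial_r+\frac a{r^2}\Delta_{\mathbb S},\qquad\phi''+\frac{d-1}r\phi'=\frac{(d-1)a}{r^2}\phi .
\]
Hence $h_\ell(x)=\phi(|x|)x_1/|x|$ solves $\nabla\cdot\mu_\ell\nabla h_\ell=0$. Since $|\nabla h_\ell|\lesssim|x|^{\lambda-1}$ on $B_1$, it is a weak solution in $W^{1,2}_{\mathrm{loc}}(\R^d)$.

\begin{lemma}\label{lem:radial}
Let $u\in W^{1,2}(B_4)$ solve $-\nabla\cdot\mu_\ell\nabla u=f-\nabla\cdot F$ with $f,F\in L^p(B_4)$. The following hold uniformly in the profile; the norms on the right are taken over $B_4$.
\begin{enumerate}[(1)]
\item $\|\nabla u\|_{L^p(B_2)}\lesssim\|\nabla u\|_2+\|F\|_p+\|f\|_p$.
\item Let $F=0$ and $0<\kappa\le\kappa'<1+\omega$. If
\begin{equation}\label{eq:phi}
\phi(r)/\phi(R)\le Mr^\kappa R^{-\kappa'}\qquad(0<r\le R\le4),
\end{equation}
then $\|u-u(0)\|_{C^\kappa(\overline{B_2})}\lesssim M(\|\nabla u\|_2+\|f\|_p)$.
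\end{enumerate}
\end{lemma}

\begin{proof}
Put $E(w,r)=r(\fint_{B_r}|\nabla w|^2)^{1/2}$. We first show that
\begin{equation}\label{eq:decay}
E(w,r)\lesssim\frac{\phi(r)}{\phi(R)}E(w,R)\qquad\text{if }\nabla\cdot\mu_\ell\nabla w=0\text{ in }B_R\text{ and }r\le R.
\end{equation}
By De Giorgi's theorem, $w$ is continuous. Expand it in spherical harmonics. The radial part is constant, since it has finite energy. Every other coefficient $b(r)$ satisfies $b(0+)=0$ and $b''+\frac{d-1}rb'=\Lambda ar^{-2}b$ with $\Lambda\ge d-1$. For $r'<R$, the function $\pm b-|b(r')|\phi/\phi(r')$ cannot have a positive maximum in $(0,r')$, by the two differential equations. Therefore
\[
\|w(r\,\cdot)-w(0)\|_{L^2(\mathbb S)}\le\frac{\phi(r)}{\phi(r')}\|w(r'\cdot)-w(0)\|_{L^2(\mathbb S)}\qquad(r\le r').
\]
Apply Poincar\'e's inequality on the sphere and average over $r'\in(R/2,R)$. Then use Caccioppoli's inequality and $\phi(2r)\le4\phi(r)$. This gives \eqref{eq:decay} for $r\le R/4$, and the remaining range is trivial.

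Let $r_j=2^{2-j}$, $j\ge0$, and $g_j=(\fint_{B_{r_j}}|F|^2)^{1/2}+r_j^\omega\|f\|_p$. Let $w_j\in W^{1,2}_0(B_{r_j})$ solve the same equation as $u$ in $B_{r_j}$. The energy estimate gives $E(w_j,r_j)\lesssim r_jg_j$. On $B_{r_n}$ write $u=(u-w_0)+\sum_{j=1}^n(w_{j-1}-w_j)+w_n$, and apply \eqref{eq:decay} to the differences. We obtain
\begin{equation}\label{eq:telescope}
E(u,r_n)\lesssim\frac{\phi(r_n)}{\phi(4)}E(u,4)+\sum_{j=0}^n\frac{\phi(r_n)}{\phi(r_j)}r_jg_j .
\end{equation}
Let $S_n=\{r_{n+2}\le|x|\le r_{n+1}\}$ and $S_n^*=\{r_{n+3}<|x|<r_n\}$. After rescaling $S_n^*$ to unit size, the coefficient is uniformly Lipschitz. So the interior $W^{1,p}$- and $W^{2,p}$-estimates apply.

(1) The $W^{1,p}$-estimate gives
\[
\|\nabla u\|_{L^p(S_n)}\lesssim r_n^{-\omega}E(u,r_n)+\|F\|_{L^p(S_n^*)}+r_n\|f\|_p .
\]
Since $\phi(r_n)/\phi(r_j)\le(r_n/r_j)^\lambda$, \eqref{eq:telescope} yields
\[
r_n^{-\omega}E(u,r_n)\lesssim r_n^{\lambda-\omega}E(u,4)+\sum_{j\le n}2^{-(n-j)(\lambda-\omega)}r_j^{d/p}g_j .
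\]
By the maximal theorem in $L^{p/2}$, $\sum_jr_j^dg_j^p\lesssim\|F\|_p^p+\|f\|_p^p$. Take $\ell^p$-norms in $n$ and use $\lambda>\omega$.

(2) Let $N=M(\|\nabla u\|_2+\|f\|_p)$, and note that $M\ge1$. By \eqref{eq:telescope}, \eqref{eq:phi} and $\kappa'<1+\omega$, we have $E(u,r_n)\lesssim Nr_n^\kappa$. The $W^{2,p}$-estimate gives
\[
\sup_{S_n}|\nabla u|+r_n^\omega[\nabla u]_{C^\omega(S_n)}\lesssim r_n^{-1}E(u,r_n)+r_n^\omega\|f\|_p\lesssim Nr_n^{\kappa-1}.
\]
Since $\kappa-1<\omega$, these bounds on the annuli imply the claim.
\end{proof}

\subsection{Singularities accumulating at one point}

\begin{proposition}\label{prop:point}
Let $(\theta,s)$ be admissible, $\omega<\theta\le\kappa\le1+\omega$ and $\frac1s>\theta-\frac{\theta-\omega}{2(\kappa-\omega)}$. There is a symmetric $\mu$ on $\Omega=B_5$ for which \textup{(Iso)} and \textup{(H$_\kappa$)} hold and \eqref{C} fails.
\end{proposition}

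\begin{proof}
Put $\nu=\sigma-\frac d{2p}=\frac{\theta+\omega}2$. The hypothesis on $s$ can be rewritten as
\[
\frac{(\nu-\omega)(1+\omega-\kappa)}{\kappa-\omega}>\nu-\frac1s .
\]
The right side is positive by admissibility, so $\kappa<1+\omega$. Choose $\lambda\in(\omega,\min(\kappa,1))$ close to $\omega$ and $\kappa'\in(\kappa,1+\omega)$ close to $1+\omega$. With $m=\kappa'-\kappa$, we then have
\begin{equation}\label{eq:choice}
\frac{(\nu-\lambda)m}{\kappa-\lambda}>\nu-\frac1s .
\end{equation}

We choose a rapidly decreasing sequence $\rho_k\to0$, $k\ge1$, and define $\delta_k$ by $(\rho_k/\delta_k)^{\kappa-\lambda}=\rho_k^{-m}$. Let $J_k=[\delta_k/L_0,L_0\rho_k]$. Take a profile with $\ell=1$ on $[1,\infty)$, $\ell=\lambda$ on each $[\delta_k,\rho_k]$, and $\ell=2$ on $(0,1/L_0]\setminus\bigcup_kJ_k$. Then
\[
\int_{J_k}(\kappa-\ell)_+\frac{\dd t}t\le m\log\frac1{\rho_k}+C_1,\qquad C_1=4\log L_0 .
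\]
On the gap between $J_k$ and $J_{k-1}$ we have $\kappa-\ell=-(2-\kappa)$, and $2-\kappa>m$. So we can choose $\rho_k$ inductively so small that the integral of $(\kappa-\ell)/t$ over this gap is at most $-m\log(1/\rho_k)-C_1$. We also require $L_0\rho_1<1/L_0$ and $\delta_k\le\rho_k/2$.

Condition \eqref{eq:phi} amounts to
\begin{equation}\label{eq:phi2}
\int_r^R(\kappa-\ell)\frac{\dd t}t\le m\log\frac1R+C .
\end{equation}
It suffices to check this for $R\le1/L_0$. If no $J_k$ meets $(r,R)$, the integral is negative. Otherwise let $J_k$ be the outermost one that does. Each further $J_i$ meeting $(r,R)$ is compensated by the gap just outside it. The rest of the integral is at most
\[
m\log\frac1{\rho_k}+C_1-(2-\kappa)\log_+\frac R{L_0\rho_k}\le m\log\frac1R+C .
\]
This proves \eqref{eq:phi2}. Let $\mu=\mu_\ell$. Lemma~\ref{lem:radial}, together with the standard estimates for the Laplacian outside $B_1$, gives (Iso) and (H$_\kappa$).

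Let $\chi\in C_c^\infty(B_1)$ equal $1$ on $B_{1/2}$, and put $v_k=\chi(\cdot/\rho_k)h_\ell/\phi(\rho_k)$. Since $h_\ell$ is a solution, $\|v_k\|_p\lesssim\rho_k^{d/p}$ and $\|Av_k\|_p\lesssim\rho_k^{d/p-2}$. So the right side of \eqref{C} is $\lesssim\rho_k^{1/s-2\nu}$. On the other hand, $v_k(\delta_ke_1)-v_k(0)=(\delta_k/\rho_k)^\lambda$. By the embedding $H^{\sigma,2p}\embeds C^\nu$,
\[
\|v_k\|_{H^{\sigma,2p}}\gtrsim(\rho_k/\delta_k)^{\nu-\lambda}\rho_k^{-\nu}=\rho_k^{-\nu-(\nu-\lambda)m/(\kappa-\lambda)} .
\]
By \eqref{eq:choice}, this contradicts \eqref{C} as $k\to\infty$.
\end{proof}

\subsection{Dilute neutral inclusions}

\begin{proposition}\label{prop:dilute}
Let $\omega\le\kappa<\theta\le1$. There is a symmetric $\mu$ on $\Omega=B_1$ for which \textup{(Iso)} and \textup{(H$_\kappa$)} hold and $Y_1\not\subset H^{\sigma,2p}$. In particular, \eqref{C} fails for every $s$.
\end{proposition}

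\begin{proof}
Increasing $\kappa$ slightly, we may assume $\omega<\kappa<\theta$. For $\lambda\in(\omega,\kappa)$ and large $q>p$ put
\[
b=\frac{1-\kappa-d/q}{\kappa-\lambda}>0,\qquad e=(2\lambda-\omega-\theta)b+1-\theta .
\]
As $\lambda\to\omega$ and $q\to\infty$, $e$ tends to $(\kappa-\theta)(1-\omega)/(\kappa-\omega)<0$. Fix $\lambda$ and $q$ with $e<0$.

\emph{Step 1: the coefficient.} Let $L\ge8$ be a constant, fixed in Step 2. Consider small balls $D_j=B(x_j,r_j)$ whose dilates $LD_j$ are disjoint and lie in $B_{1/2}$. Put $\tau_j=r_j^b$. Take profiles $\ell_j\le1$ with $\ell_j=1$ outside $[\tau_j,1]$ and $\ell_j=\lambda$ on $[L_0\tau_j,1/L_0]$. Then $h_{\ell_j}=x_1$ outside $B_1$, and $h_{\ell_j}=m_jx_1$ on $B_{\tau_j}$ with $m_j\gtrsim\tau_j^{\lambda-1}$. Condition \eqref{eq:phi} holds with $\kappa'=\kappa$ and $M=\tau_j^{\lambda-\kappa}$. Define $\mu=\mu_{\ell_j}((\cdot-x_j)/r_j)$ on $D_j$, and $\mu=\id$ elsewhere.

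In Steps 2 and 3 we assume that there are finitely many balls, and prove estimates that do not depend on the family. They then hold for infinite families too. Indeed, the truncated coefficients converge boundedly and pointwise, so the corresponding solutions converge in $W^{1,2}$.

\emph{Step 2: an estimate above the scale of the balls.} Let $t\in\{p,q\}$ and $F\in L^t$. Let $u\in W^{1,2}_0$ solve $-\nabla\cdot\mu\nabla u=-\nabla\cdot F$. Put
\[
a_j=\Bigl(\fint_{4D_j}|\nabla u|^2\Bigr)^{1/2},\qquad S=\sum_j|D_j|a_j^t .
\]
We claim that, for large $L$, there is $\tilde u\in W^{1,t}_0$ with $\tilde u=u$ outside $\bigcup_j\frac32D_j$ and
\begin{equation}\label{eq:coarse}
\|\nabla\tilde u\|_t^t+S\lesssim\|F\|_t^t .
\end{equation}
Let $G_j=1_{D_j}(\mu-\id)\nabla u$. Let $\tilde G_j$ be its convolution with a standard radial mollifier of radius $r_j/2$, so that $|\tilde G_j|\lesssim a_j$. Let $w_j$ be the Newtonian potential of $\nabla\cdot(G_j-\tilde G_j)$. By the mean value property, $w_j$ vanishes outside $\frac32D_j$. Moreover $\|\nabla w_j\|_2^2\lesssim|D_j|a_j^2$. The function $\tilde u=u-\sum w_j$ solves $-\Delta\tilde u=-\nabla\cdot(F-\sum\tilde G_j)$. Therefore
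\begin{equation}\label{eq:tildeu}
\|\nabla\tilde u\|_t^t\le C(\|F\|_t^t+S).
\end{equation}
Here and in the rest of this step, $C$ does not depend on $L$.

Let $H_j$ be the harmonic function in $LD_j$ with the boundary values of $u$. Then $\sup_{4D_j}|\nabla H_j|\le C(\fint_{LD_j}|\nabla u|^2)^{1/2}$. In $LD_j$ we have
\[
-\nabla\cdot\mu\nabla(u-H_j)=-\nabla\cdot\bigl(F-1_{D_j}(\mu-\id)\nabla H_j\bigr).
\]
The energy estimate for this equation, and $u=\tilde u+w_j$ on $LD_j$, give
\begin{align*}
a_j&\le C\Bigl(\fint_{LD_j}|\nabla u|^2\Bigr)^{1/2}+CL^{d/2}\Bigl(\fint_{LD_j}|F|^2\Bigr)^{1/2}\\
&\le C\Bigl(\fint_{LD_j}|\nabla\tilde u|^t\Bigr)^{1/t}+CL^{-d/2}a_j+CL^{d/2}\Bigl(\fint_{LD_j}|F|^t\Bigr)^{1/t}.
\end{align*}
Raise this to the power $t$, multiply by $|D_j|=L^{-d}|LD_j|$, and sum over $j$. With \eqref{eq:tildeu} we get $S\le CL^{-d}S+C_L\|F\|_t^t$. Fix $L$ so large that the first term can be absorbed, for both values of $t$. This proves \eqref{eq:coarse}.

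\emph{Step 3: \textup{(Iso)} and \textup{(H$_\kappa$)}.} Lemma~\ref{lem:radial}(1), rescaled, gives
\[
\|\nabla u\|^p_{L^p(2D_j)}\lesssim|D_j|a_j^p+\|F\|^p_{L^p(4D_j)} .
\]
Summing over $j$ and using \eqref{eq:coarse} with $t=p$ gives $\|\nabla u\|_p\lesssim\|F\|_p$. This is (Iso).

Now let $-\nabla\cdot\mu\nabla u=f$ with $\|f\|_p=1$. Since $p>d$, we can write $f=-\nabla\cdot F$ with $\|F\|_\infty\lesssim1$. By \eqref{eq:coarse} with $t=q$, we have $a_j\lesssim r_j^{-d/q}$ and $\|\tilde u\|_{C^\kappa}\lesssim1$, because $\kappa<1-d/q$. Lemma~\ref{lem:radial}(2), rescaled, gives
\[
[u]_{C^\kappa(2D_j)}\lesssim\tau_j^{\lambda-\kappa}r_j^{-\kappa}\bigl(r_ja_j+r_j^{1+\omega}\bigr)\lesssim\tau_j^{\lambda-\kappa}r_j^{1-\kappa-d/q}=1 .
\]
So the functions $w_j$, which have disjoint supports, have uniformly bounded $C^\kappa$-seminorms. Hence $\|u\|_{C^\kappa}\lesssim1$. This is (H$_\kappa$).

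\emph{Step 4: a function in $Y_1\setminus H^{\sigma,2p}$.} Take infinitely many disjoint balls in $B_{1/2}$, with radii $R_k$. In the $k$th ball place $\gtrsim(R_k/\varrho_k)^d$ balls $D_j$ of a common radius $\varrho_k$, with the $LD_j$ disjoint and contained in it. Since $e<0$, we can take $\varrho_k$ so small that $R_k^d\varrho_k^{pe}\ge1$. Then $\sum_jr_j^{d+pe}=\infty$.

Let $\Psi=x_1$ outside the balls $D_j$, and $\Psi=x_j\cdot e_1+r_jh_{\ell_j}((\cdot-x_j)/r_j)$ on $D_j$. Then $\Psi$ is bounded and belongs to $W^{1,2}$. The field $\mu\nabla\Psi-e_1$ is an $L^2$-convergent sum of divergence-free fields supported in the $\overline{D_j}$. Hence $\nabla\cdot\mu\nabla\Psi=0$. Let $v=\chi\Psi$, where $\chi\in C_c^\infty(B_1)$ equals $1$ on $B_{3/4}$. Then $Av\in L^\infty$, so $v\in Y_1$.

On $B(x_j,\tau_jr_j)$ the function $v$ is affine with slope $m_j$. Restrict the integrals in Lemma~\ref{lem:spaces}(2), with $U_x=\Omega$, to these balls; if $\theta=1$, restrict the integral of $|\nabla v|^{2p}$ instead. This gives
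\[
\|v\|^{2p}_{H^{\sigma,2p}}\gtrsim\sum_jm_j^{2p}(\tau_jr_j)^{d+p(1-\theta)}\gtrsim\sum_jr_j^{d+pe}=\infty .\qedhere
\]
\end{proof}

\end{document}
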